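\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Rigidity Profiles of Souslin Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which combinations of the Fuchs--Hamkins degrees of rigidity a Souslin tree can have. Their infinite implication diagram omits no arrow, but it misses one family of implications with two premises. If there is a coherent $\kappa$-Souslin tree, then every combination consistent with these implications and the arrows occurs. A free Souslin tree guarantees exactly five combinations.
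\end{abstract}

\section{Introduction}

Rigid Souslin trees go back to Jensen (see \cite{DJ}). Fuchs and Hamkins \cite{FH} graded their rigidity by asking how much of it survives forcing with the tree itself. Their main theorem states that under $\diamondsuit$ six such notions satisfy only the evident implications. They placed the six in a diagram with four infinite rows, and asked whether that diagram is complete as well \cite[Question 4.1]{FH}.

The closest later work is that of Scharfenberger-Fabian \cite{SF}, who answered a substantial part of this question. By decomposing a strongly homogeneous Souslin tree into free factors, he obtained $n$-free trees that are not $(n+1)$-free and used them to separate the columns of the diagram. He also took up the separation of the two upper rows. Krueger \cite{Kr1,Kr2} separated the degrees of freeness by forcing, and Fuchs \cite{Fu} studied rigidity on clubs. In this paper we answer the whole question, and we solve the finer problem of describing every set of these properties that a single tree can have. The construction needs no guessing principle and works at every regular uncountable cardinal carrying a coherent Souslin tree.

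We begin with notation. Throughout, $\kappa$ is regular and uncountable, and we omit it from the terminology when $\kappa=\omega_1$. For a tree $T$ we write $|p|$ for the height of a node, $T(\alpha)$ for a level, $T_p$ for the \emph{cone} of nodes $q\ge p$, and $T|C$ for the restriction of $T$ to the levels in $C$. Immediate successors of the same node are \emph{siblings}. A \emph{$\kappa$-Souslin tree} has height $\kappa$, has no antichain of size $\kappa$, and is normal: it has a root and unique limits, and each node has at least two immediate successors and extensions to all higher levels. We use the following standard facts about such a tree. Each dense open set contains a level, so each cofinal branch in an outer model is generic. Each downward closed set of size $\kappa$ contains a cone. Forcing with the tree keeps $\kappa$ regular and adds no sequences of length less than $\kappa$.

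If $p_1,\dots,p_n$ are distinct nodes on one level, the \emph{derived tree} $T_{\vec p}$ consists of the tuples $\vec q$ of nodes on a common level with $q_i\ge p_i$. The tree $T$ is \emph{$n$-free} if all such $T_{\vec p}$ are $\kappa$-Souslin, and \emph{free} if this holds for all $n$. A tree is \emph{coherent} if it is a set of functions on ordinals, closed under initial segments and ordered by inclusion, in which any two nodes of the same height differ in finitely many places.

\begin{definition}[\cite{FH}]
Let $T$ be a $\kappa$-Souslin tree and $n<\omega$. The forcing $T^0$ is trivial.
\begin{enumerate}
\item $T$ satisfies $\F_n$, or is \emph{$(n+1)$-fold Souslin off the generic branch}, if $T^{n+1}$ forces that $T_p$ is $\kappa$-Souslin for every $p$ on none of the generic branches.
\item $T$ satisfies $\U_n$, or has the \emph{$n$-absolute unique branch property}, if $T^{n+1}$ forces that the $n+1$ generic branches are the only cofinal branches of $T$.
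\item $T$ satisfies $\TR_n$, or is \emph{$n$-absolutely totally rigid}, if $T^n$ forces that $T_p\not\cong T_q$ for all $p\ne q$.
\item $T$ satisfies $\R_n$, or is \emph{$n$-absolutely rigid}, if $T^n$ forces that $T$ has no nontrivial automorphism.
\end{enumerate}
\end{definition}

\begin{figure}[htb]
\[
\begin{array}{ccccccc}
\F_0&\longleftarrow&\F_1&\longleftarrow&\F_2&\longleftarrow&\cdots\\
\downarrow&&\downarrow&&\downarrow\\
\U_0&\longleftarrow&\U_1&\longleftarrow&\U_2&\longleftarrow&\cdots\\
\downarrow&&\downarrow&&\downarrow\\
\TR_0&\longleftarrow&\TR_1&\longleftarrow&\TR_2&\longleftarrow&\cdots\\
\downarrow&&\downarrow&&\downarrow\\
\R_0&\longleftarrow&\R_1&\longleftarrow&\R_2&\longleftarrow&\cdots
\end{array}
\]
\caption{The diagram of Fuchs and Hamkins}\label{fig}
\end{figure}

The implications of Figure \ref{fig} are from \cite{FH}, and their proofs are the same for all $\kappa$. The horizontal ones hold because a counterexample persists when one more generic branch is added (avoiding the node $p$, in the top row). The main theorem of \cite{FH} concerns $\U_n$, $\TR_n$ and $\R_n$ for $n\le1$. The top row has the following known description (see \cite[\S3]{SF}).

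\begin{lem}\label{free}
A $\kappa$-Souslin tree $T$ satisfies $\F_n$ if and only if it is $(n+2)$-free.
\end{lem}

\begin{proof}
Recall that $\mathbb P\times\mathbb Q$ is $\kappa$-c.c.\ just in case $\mathbb P$ is $\kappa$-c.c.\ and forces $\mathbb Q$ to be so. Suppose that $T$ is $(n+2)$-free, that $\vec b$ is generic for $T^{n+1}$, and that $p$ lies on no $b_i$. Take $\alpha\ge|p|$ such that the $b_i$ have distinct nodes on level $\alpha$. Together with any $q\in T(\alpha)$ above $p$, these nodes determine a $\kappa$-Souslin derived tree. So in $V[\vec b]$ the cardinal $\kappa$ is regular and each such $T_q$ is $\kappa$-Souslin, and hence so is $T_p$. Conversely, assume $\F_n$. By induction $T$ is $(n+1)$-free. For distinct $p_0,\dots,p_{n+1}$ on one level, the $\kappa$-Souslin tree $T_{(p_0,\dots,p_n)}$ forces that $T_{p_{n+1}}$ is $\kappa$-Souslin, so their product is $\kappa$-c.c.
\end{proof}

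Our first observation is that the rows interact in a way that no arrow can record.

\begin{thm}\label{hidden}
A totally rigid tree that is $(n+1)$-absolutely rigid is $n$-absolutely totally rigid. That is, $\TR_0$ and $\R_{n+1}$ together imply $\TR_n$.
\end{thm}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, so that $\TR_{n-1}$ holds by induction. Suppose that $(p_1,\dots,p_n)$ forces $\dot\pi:T_p\cong T_q$, where $p\neq q$. Let $b_1,\dots,b_n,b_n'$ be mutually generic, with $p_i\in b_i$ and $p_n\in b_n'$. Let $\pi$ and $\pi'$ be the interpretations of $\dot\pi$ by $(b_1,\dots,b_{n-1},b_n)$ and by $(b_1,\dots,b_{n-1},b_n')$. If $\pi=\pi'$, then by mutual genericity this subset of $T\times T$ lies in $V[b_1,\dots,b_{n-1}]$, contrary to $\TR_{n-1}$. So $\pi^{-1}\circ\pi'$ is a nontrivial automorphism of $T_p$. Extending it by the identity gives a nontrivial automorphism of $T$, contrary to $\R_{n+1}$.
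\end{proof}

\begin{definition}
The \emph{profile} of $T$ is the quadruple $(f,u,t,r)$, where $f$ is the least $n$ for which $\F_n$ fails, or $\omega$ if there is none, and $u,t,r$ are defined in the same way from $\U_n,\TR_n,\R_n$. A quadruple is \emph{admissible} if
\[ f\le u\le t\le r\le\omega,\qquad\text{and either $t=0$ or $r\le t+1$.}\]
\end{definition}

The profile tells us exactly which properties in Figure \ref{fig} the tree has. By the figure and Theorem \ref{hidden}, every profile is admissible. Our main result is the converse.

\begin{mainthm}\label{main}
Suppose that there is a coherent $\kappa$-Souslin tree. Then the profiles of $\kappa$-Souslin trees are exactly the admissible quadruples. If $\kappa=\lambda^+$, then each of them is realized by a tree in which every node has $\lambda$ immediate successors.
\end{mainthm}

For $\kappa=\omega_1$ the hypothesis follows from $\diamondsuit$ \cite[Lemma 1.2]{La}. It also holds after adding one Cohen real to any model \cite[Theorem 4.12]{SZ}, so it does not imply CH. In $L$ it holds at every regular uncountable $\kappa$ that is not weakly compact \cite{BR}.

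\begin{cor}
Assume that ZFC is consistent. Then Figure \ref{fig} is complete: ZFC proves no implication between two of its entries other than those in its transitive closure. More generally, a Boolean combination of the entries provably holds of all Souslin trees if and only if it follows propositionally from the arrows and the implications of Theorem \ref{hidden}.
\end{cor}

\begin{proof}
The admissible profiles $(m,m,m,m)$ refute every implication leading to a column further to the right. The profiles $(0,\omega,\omega,\omega)$, $(0,0,\omega,\omega)$ and $(0,0,0,\omega)$ refute every implication leading to a higher row. For the second claim, the truth assignments obeying the arrows and Theorem \ref{hidden} are precisely those given by admissible quadruples.
\end{proof}

In particular, a tree can have the $n$-absolute unique branch property for all $n$ without being Souslin off the generic branch. Already for $n=1$, this separation was singled out as difficult in \cite[\S4]{FH}.

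Some hypothesis is of course needed to have Souslin trees at all. One might hope that a free tree would do, since it has all the properties under discussion. We can say exactly how much it gives.

\begin{thm}\label{five}
If there is a free Souslin tree, then there are $\omega$-splitting Souslin trees with the profiles
\[(\omega,\omega,\omega,\omega),\quad(0,1,\omega,\omega),\quad(0,0,\omega,\omega),\quad(0,0,0,\omega),\quad(0,0,0,0).\]
If ZFC is consistent, then it is consistent with GCH that there is a free Souslin tree and that every Souslin tree has one of these five profiles.
\end{thm}

In the latter model every Souslin tree with the unique branch property is absolutely rigid. So even for the original six notions, a free tree cannot replace the coherent one.

Section \ref{construction} develops the construction, Section \ref{realizing} proves the Main Theorem, and Section \ref{necessity} proves Theorem \ref{five}.

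\section{Trees of structures from a coherent tree}\label{construction}

We shall build a tree $T$ whose levels are algebraic structures. A node of the coherent tree will serve as a list of instructions for moving all the nodes of $T$ upward at once, respecting the structure. The idea of extracting rigid trees from a coherent one is due to Larson \cite[proof of Theorem 8.5]{La} and was developed in \cite{SF}. The use of branches through one tree to control isomorphisms between others comes from \cite{FH}. The structures will let us prescribe the dependencies between branches and prove that there are no others.

For $\alpha<\kappa$, put $\mu_\alpha=\lambda$ if $\kappa=\lambda^+$, and $\mu_\alpha=|\alpha|+\aleph_0$ if $\kappa$ is a limit cardinal. We first put the coherent tree into a convenient form, by a standard argument (compare \cite{Ko}).

\begin{lem}\label{normalform}
If there is a coherent $\kappa$-Souslin tree, then there are sets $P_\alpha$ with $|P_\alpha|\ge\mu_\alpha$ and a coherent $\kappa$-Souslin tree $S\subseteq\bigcup_{\beta<\kappa}\prod_{\alpha<\beta}P_\alpha$ that is closed under changing finitely many values within the sets $P_\alpha$.
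\end{lem}

\begin{proof}
Let $R$ be a coherent $\kappa$-Souslin tree. For $|s|\le|v|$, write $s*v=s\cup v\rest[|s|,|v|)$. If $|s|=|s'|$, then $A(s,s')=\{v\in R_{s'}\mid s*v\in R\}$ is downward closed in $R_{s'}$. The nodes whose cone is contained in $A(s,s')$ or disjoint from it are dense and open in $R_{s'}$. So they include all nodes of $R_{s'}$ from some level $h(s,s')$ on. Let $C$ be the club of limit ordinals $\delta$ such that $h(s,s')<\delta$ whenever $|s|=|s'|<\delta$.

Let $\delta\in C$ and $s,s'\in R(\delta)$. These nodes agree on $[\gamma,\delta)$ for some $\gamma<\delta$, so $s'$ belongs to $A(s\rest\gamma,s'\rest\gamma)$, and therefore so does every $v\ge s'$. This shows that
\begin{equation}\label{star}
s*v\in R\quad\text{whenever $s,v\in R$, $|s|\in C$ and $|s|\le|v|$.}
\end{equation}
Choose a continuous increasing sequence of ordinals $\delta_\alpha\in C$ with $\delta_{\alpha+1}\ge\delta_\alpha+\mu_\alpha$. Let $P_\alpha=\{v\rest[\delta_\alpha,\delta_{\alpha+1})\mid v\in R(\delta_{\alpha+1})\}$. By normality, $|P_\alpha|\ge\mu_\alpha$. Let $S$ consist of the sequences $\langle v\rest[\delta_\alpha,\delta_{\alpha+1})\mid\alpha<\beta\rangle$, for $\beta<\kappa$ and $v\in R(\delta_\beta)$. This tree is coherent. By \eqref{star}, it is closed under finite changes and is isomorphic to a cone of $R|\{\delta_\beta\mid\beta<\kappa\}$.
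\end{proof}

Fix such a tree $S$. We turn to the structures. A \emph{sort} is an element of $\mu_0\times\mu_0$. A \emph{link} is a finite sequence of at least two distinct sorts, some of which may be designated as \emph{outputs}. For the rest of this section, fix finitely many links, no two of which share a sort.

\begin{definition}
Consider a set $M$ of \emph{points}, each having a sort, together with a set of \emph{edges} for each link. An edge is a tuple of points whose sequence of sorts is that link. An \emph{argument tuple} is a tuple of points whose sequence of sorts is a link with one output deleted. We call $M$ a \emph{partial system} if each argument tuple can be completed to an edge in at most one way. It is a \emph{system} if each can be completed in exactly one way and every sort has a point. A \emph{homomorphism} is a map preserving sorts and edges.
\end{definition}

Subsets always carry the induced edges. A subset of a system is \emph{closed} if it contains the completion of each of its argument tuples, and $\cl X$ denotes the least closed set containing $X$. A homomorphism defined on $\cl X$ is determined by its values on $X$. A homomorphism $h$ between systems maps $\cl X$ into $\cl{h[X]}$.

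\begin{lem}\label{completion}
Let $P$ be a partial system in which every sort has a point. Then there is a system $\bar P\supseteq P$ of the same size, with no new edges inside $P$, such that every homomorphism from $P$ into a system extends to $\bar P$.
\end{lem}

\begin{proof}
For each argument tuple without a completion, add a new point and a new edge completing it. Each new point lies on only one edge, so the result is a partial system. A homomorphism into a system extends by sending the new point to the point that completes the image tuple. Repeat this $\omega$ times.
\end{proof}

\begin{definition}
A finite subset $X$ of a system is \emph{independent} if every sort-preserving map from $X$ into a system extends to a homomorphism on $\cl X$. A tuple is independent if it lists such a set without repetition.
\end{definition}

\begin{lem}\label{indep}
Let $X$ be a finite subset of a system.
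\begin{enumerate}
\item If a homomorphism $h$ of systems maps $X$ injectively onto an independent set, then $X$ is independent.
\item If every link has length greater than $|X|$, then $X$ is independent.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, given a sort-preserving map $\varphi$ on $X$, extend $\varphi\circ(h\rest X)^{-1}$ to $\cl{h[X]}$ and compose with $h$. For 2, note that $X$ contains no edge, and that an argument tuple in $X$ must list all of $X$. So either $\cl X=X$, or $\cl X$ is a single edge completing $X$. In both cases every sort-preserving map extends.
\end{proof}

The next lemma supplies the successor levels. A \emph{section} of a homomorphism $\rho:N\to M$ is a homomorphism $\sigma:M\to N$ with $\rho\circ\sigma=\id$.

\begin{lem}\label{successor}
Let $M$ be a system of size at most $\mu$. There are a system $N$ of size $\mu$, a homomorphism $\rho:N\to M$, and a set $\Sigma$ of at most $\mu$ sections of $\rho$, such that:
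\begin{enumerate}
\item Each fibre of $\rho$ has size $\mu$.
\item For all $x_1,\dots,x_m\in M$, possibly with repetitions, there is an independent tuple $\vec y$ in $N$, containing no edge, with $\rho(y_i)=x_i$.
\item Suppose that $Y\subseteq M$ is the closure of a finite set and $\tau:Y\to N$ is a homomorphism with $\rho\circ\tau=\id$. Then $\tau$ has two extensions in $\Sigma$ that differ at every point of $M\setminus Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We build systems $N_0\subseteq N_1\subseteq\cdots$ of size $\mu$, never adding edges inside an earlier system, and define $\rho$ along the way. Regard $M\times\mu$ as a partial system without edges, where $(x,\xi)$ has the sort of $x$. Let $N_0$ be its completion, and let $\rho$ extend the projection to $M$. The points $y_i=(x_i,i)$ witness 2. Indeed, a sort-preserving map from them into a system extends arbitrarily to $M\times\mu$, and then to $N_0$ by Lemma \ref{completion}.

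Given $N_k$, consider all $\tau:Y\to N_k$ as in 3. There are at most $\mu$ of them. For each such $\tau$ and each $\varepsilon<2$, extend $\tau$ to an injection $\sigma_{\tau,\varepsilon}$ on $M$ by using a fresh point of the same sort for each $y\in M\setminus Y$. Let $\rho$ send that point to $y$. Declare $\sigma_{\tau,\varepsilon}(e)$ to be an edge for each edge $e$ of $M$. If this edge lies inside $N_k$, then $e$ lies inside $Y$, so it was an edge already.

We check that the result is a partial system. Suppose that two edges complete the same argument tuple. If the tuple contains a fresh point, then both edges come from the same copy of $M$, so they are equal. Otherwise the tuple lies in $N_k$. An edge $\sigma_{\tau,\varepsilon}(e)$ completing it has all but an output of $e$ in $Y$, and so all of $e$ in $Y$, because $Y$ is closed. Thus both edges belong to $N_k$, and again they are equal.

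Let $N_{k+1}$ be the completion of this partial system, and extend $\rho$ by Lemma \ref{completion}. Finally, let $N=\bigcup_kN_k$ and let $\Sigma$ consist of all the maps $\sigma_{\tau,\varepsilon}$ from all stages. Each $N_k$ is closed in $N$, so any $\tau$ as in 3 maps into some $N_k$ and was treated there. Statement 1 is clear.
\end{proof}

We now define systems $M_\beta$ of size at most $\mu_\beta$, for $\beta<\kappa$. For $\alpha\le\beta$ we also define commuting homomorphisms $y\mapsto y\rest\alpha$ from $M_\beta$ to $M_\alpha$ and, for each $s\in S(\beta)$, a homomorphism $x\mapsto x\cdot s$ from $M_\alpha$ to $M_\beta$. When $\alpha=\beta$, these maps are the identity. We maintain the following for $\alpha\le\gamma\le\beta$, $x\in M_\alpha$ and $s\in S(\beta)$:
\begin{enumerate}
\item[(a)] $(x\cdot s)\rest\gamma=x\cdot(s\rest\gamma)$ and $x\cdot s=(x\cdot(s\rest\gamma))\cdot s$.
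\item[(b)] $x\cdot s$ depends only on $x$ and $s\rest[\alpha,\beta)$.
\item[(c)] If $\beta$ is a limit and $y\in M_\beta$, then $y=(y\rest\xi)\cdot s$ for all sufficiently large $\xi<\beta$.
\end{enumerate}

Let $M_0$ have one point of each sort and one edge for each link. Given $M_\beta$, apply Lemma \ref{successor} with $\mu=\mu_\beta$ to obtain $M_{\beta+1}$, $\rho$ and $\Sigma_\beta$. Fix a surjection $p\mapsto\sigma^\beta_p$ from $P_\beta$ onto $\Sigma_\beta$. For $y\in M_{\beta+1}$, $s\in S(\beta+1)$ and $x\in M_\alpha$ with $\alpha\le\beta$, put
\[ y\rest\beta=\rho(y),\qquad x\cdot s=\sigma^\beta_{s(\beta)}\bigl(x\cdot(s\rest\beta)\bigr).\]

Let $\beta$ be a limit. For $x\in M_\alpha$ with $\alpha<\beta$, and $s\in S(\beta)$, let $x\cdot s$ be the element of the inverse limit of the earlier systems whose $\gamma$th entry is $x\cdot(s\rest\gamma)$ for all $\gamma\in[\alpha,\beta)$. Let $M_\beta$ be the set of all these elements. A tuple is an edge if it is an edge at every earlier stage. Then (a) and (b) hold. For (c), write $y=x\cdot s'$ and use that $s$ and $s'$ agree on a final segment of $\beta$. By (c), $|M_\beta|\le\mu_\beta$, and every argument tuple has the form $\vec x\cdot s$ for an argument tuple $\vec x$ in an earlier system. Completing $\vec x$ there and applying $s$ gives a completion in $M_\beta$. It is unique because it is unique at each earlier stage. So $M_\beta$ is a system.

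We regard the $M_\alpha$ as disjoint and assemble them into a tree $T$. It has a root, a node for each $\xi<\mu_0$ on level $1$, and $T(2+\alpha)=M_\alpha$. The point of sort $(\xi,\eta)$ in $M_0$ lies above the node $\xi$, and the $M_\alpha$ are ordered by the projections. Thus the points of a given sort form a cone. We call two sorts siblings if their points in $M_0$ are siblings. The tree $T$ is normal, has height $\kappa$ and levels of size less than $\kappa$, and is $\lambda$-splitting if $\kappa=\lambda^+$.

The following induction is modelled on one in the decomposition theorem of \cite[\S2]{SF}.

\begin{lem}\label{lifting}
Let $\vec x$ be an independent tuple in $M_\alpha$ and let $s\in S(\alpha)$. For each tuple $\vec y$ in $M_\beta$ above $\vec x$, there is $s'\supseteq s$ in $S(\beta)$ with $\vec x\cdot s'=\vec y$. Consequently, $T_{\vec x}$ is $\kappa$-Souslin.
\end{lem}

\begin{proof}
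We use induction on $\beta$, the case $\beta=\alpha$ being trivial. Let $\beta=\gamma+1$, and take $s_1\supseteq s$ with $\vec x\cdot s_1=\vec y\rest\gamma$. The tuple $\vec y\rest\gamma$ is independent by Lemma \ref{indep}.1, so $y_i\rest\gamma\mapsto y_i$ extends to a homomorphism $\tau$ on its closure. The map $\rho\circ\tau$ fixes the generators and is therefore the identity. By Lemma \ref{successor}.3, some $\sigma^\gamma_p$ extends $\tau$. Let $s'=s_1{}^\frown\langle p\rangle$.

If $\beta$ is a limit, take any $s_2\in S(\beta)$, and use (c) to find $\gamma\in[\alpha,\beta)$ with $\vec y=(\vec y\rest\gamma)\cdot s_2$. Take $s_1\supseteq s$ with $\vec x\cdot s_1=\vec y\rest\gamma$. Then $s'=s_1*s_2$ differs finitely from $s_2$, so it lies in $S$. It works by (a) and (b).

Thus $s'\mapsto\vec x\cdot s'$ is an order preserving map from $S_s$ onto $T_{\vec x}$. Choosing preimages turns an antichain of $T_{\vec x}$ into an antichain of $S$.
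\end{proof}

Singletons are independent by Lemma \ref{indep}.2, so $T$ is $\kappa$-Souslin.

Now let $g$ be generic for $S$, viewed as a function on $\kappa$. For $x\in M_\alpha$, the nodes $x\cdot(g\rest\beta)$ determine a cofinal branch $x\cdot g$ of $T$. If $\vec x$ is an independent $n$-tuple, then $\vec x\cdot g$ is generic for $T^n$ by Lemma \ref{lifting}. Such tuples are dense in $T^n$ by Lemma \ref{successor}.2. Hence \emph{to show that $T^n$ forces a statement, it suffices to verify it in $V[\vec b]$ for the generic tuples $\vec b$ lying in $V[g]$.}

In $V[g]$, let $M_\kappa$ be the set of all cofinal branches of $T$, and write $y\rest\alpha$ for the node of the branch $y$ in $M_\alpha$. Define sorts and edges level by level. Then $M_\kappa$ is a system, since completions commute with the projections, and $x\mapsto x\cdot g$ is a homomorphism from each $M_\alpha$ into it. Every node lies on a member of $M_\kappa$, and hence by normality on at least $\kappa$ of them. The next lemma is the key point: the only dependencies between branches are the algebraic ones.

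\begin{lem}\label{definable}
Let $y,x_1,\dots,x_m\in M_\kappa$. If $y$ is definable in $V[g]$ from $\vec x$ and parameters in $V$, then $y\in\cl{\{x_1,\dots,x_m\}}$.
\end{lem}

\begin{proof}
First let $z\in M_\kappa$ be arbitrary. By (c), each limit $\delta<\kappa$ has some $\xi<\delta$ with $z\rest\delta=(z\rest\xi)\cdot(g\rest\delta)$. By Fodor's lemma in $V[g]$, one $\xi$ works for unboundedly many $\delta$. Therefore $z=(z\rest\xi)\cdot g$ for all sufficiently large $\xi$.

Fix $\xi$ that is large enough in this sense for $y$ and all the $x_i$. Let $\varphi(\,\cdot\,,\vec x,a)$ define $y$, where $a\in V$. Choose $\alpha\ge\xi$ such that
\[ g\rest\alpha\Vdash\text{``$(y\rest\xi)\cdot\dot g$ is the unique $z$ with $\varphi(z,(\vec x\rest\xi)\cdot\dot g,a)$''},\]
where $y\rest\xi$ and $\vec x\rest\xi$ are treated as ground model constants. Let $Y$ be the closure of $\vec x\rest\alpha$ in $M_\alpha$. If $y\rest\alpha\in Y$, then applying the homomorphism $x\mapsto x\cdot g$ gives the conclusion.

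Suppose that $y\rest\alpha\notin Y$. By Lemma \ref{successor}.3, there is $p\in P_\alpha$ such that $\sigma^\alpha_p$ agrees with $\sigma^\alpha_{g(\alpha)}$ on $Y$ but not at $y\rest\alpha$. Obtain $g'$ from $g$ by changing its value at $\alpha$ to $p$. Then $g'$ is a cofinal branch of $S$, so it is generic. Moreover $V[g']=V[g]$ and $g'\rest\alpha=g\rest\alpha$. By (a) and (b), $(\vec x\rest\xi)\cdot g'=\vec x$, whereas $(y\rest\xi)\cdot g'\ne y$. So two different branches satisfy $\varphi(\,\cdot\,,\vec x,a)$ in $V[g]$, a contradiction.
\end{proof}

\section{Realizing the admissible profiles}\label{realizing}

We now prove Main Theorem \ref{main}. Let $(f,u,t,r)$ be admissible. We use the following four links, with pairwise disjoint sets of sorts, and leave out any link whose number is $\omega$.
\[
\begin{array}{c|c|l}
\text{link}&\text{length}&\text{outputs}\\ \hline
\ell_{\F}&f+2&\text{none}\\
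\ell_{\U}&u+2&\text{the last sort}\\
\ell_{\TR}&t+2&\text{the last two sorts, which are not siblings}\\
\ell_{\R}&r+2&\text{the last two sorts, which are siblings}
\end{array}
\]
The first $t$ sorts of $\ell_{\TR}$ and the first $r$ sorts of $\ell_{\R}$ are their \emph{parameter sorts}. Let $T$ be the resulting $\kappa$-Souslin tree. Each link destroys one property.

\begin{lem}\label{upper}
Each of $\F_f$, $\U_u$, $\TR_t$ and $\R_r$ fails for $T$, provided its index is finite.
\end{lem}

\begin{proof}
Let $e$ be the edge of $\ell_{\F}$ in $M_0$. The edges above $e$ form a downward closed subset of $T_e$. This set meets every level, since it contains each $e\cdot s$, and it contains no cone, by Lemma \ref{successor}.2. So $T$ is not $(f+2)$-free, and $\F_f$ fails by Lemma \ref{free}.

Add generic branches through the first $u+1$ sorts of $\ell_{\U}$. Completing them to an edge on each level produces a further cofinal branch, through the last sort. So $\U_u$ fails.

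Add generic branches $\vec a$ through the $t$ parameter sorts of $\ell_{\TR}$. In each $M_\alpha$, the edges of this link beginning with $\vec a\rest\alpha$ define a bijection between the points of its two output sorts. These bijections commute with the projections, so they form an isomorphism between two distinct cones. Thus $\TR_t$ fails.

In the same way, $r$ generic branches give an isomorphism between the two output cones of $\ell_{\R}$. Their roots are siblings, so exchanging these cones and fixing all other nodes is an automorphism of $T$. Thus $\R_r$ fails.
\end{proof}

It remains to see that nothing fails earlier. An isomorphism pairs up branches that are definable from each other, so we first determine when two points can generate each other.

\begin{lem}\label{exchange}
Let $X\subseteq M_\kappa$ be finite, and let $x\ne y$ be such that $x\notin\cl X$, $y\in\cl{X\cup\{x\}}$ and $x\in\cl{X\cup\{y\}}$. Then there is $\ell\in\{\ell_{\TR},\ell_{\R}\}$ such that $x$ and $y$ have output sorts of $\ell$, and $X$ contains a point of each parameter sort of $\ell$. If $X$ contains only one point of each parameter sort of $\ell$, then $x$ and $y$ have different sorts.
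\end{lem}

\begin{proof}
We have $y\notin\cl X$, since otherwise $x\in\cl X$. Because the links are disjoint, every point of $\cl{X\cup\{x\}}$ outside $\cl X\cup\{x\}$ has an output sort of the link containing the sort of $x$. This applies to $y$, and symmetrically to $x$. So both have output sorts of a single link $\ell$.

The set $\cl X\cup\{x\}$ is not closed, so it contains an argument tuple involving $x$. This excludes $\ell_{\U}$, whose output sort occurs in no argument tuple. It also shows that $\cl X$ has a point of each parameter sort of $\ell$. These points lie in $X$, since parameter sorts are not outputs.

Finally, suppose that $X$ contains just one tuple $\vec a$ of parameters for $\ell$. Let $x'$ be the point completing $\vec a$ and $x$ to an edge. Then $\cl X\cup\{x,x'\}$ is closed. So $y=x'$, which has the other output sort.
\end{proof}

\begin{lem}\label{lower}
The tree $T$ satisfies $\F_n$ for $n<f$, $\U_n$ for $n<u$, $\TR_n$ for $n<t$, and $\R_n$ for $n<r$.
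\end{lem}

\begin{proof}
Let $n<f$. Every link has length greater than $n+2$. By Lemmas \ref{indep}.2 and \ref{lifting}, any $n+2$ distinct points of $M_\alpha$ determine a $\kappa$-Souslin derived tree. A derived tree starting on level $1$ of $T$ is, apart from its root, a union of fewer than $\kappa$ of these. So $T$ is $(n+2)$-free.

For the other properties we work in $V[g]$, with a generic tuple $\vec b$ of the appropriate length. Let $X$ be the set of its entries. Every element of $V[\vec b]$ is definable in $V[g]$ from $\vec b$ and parameters in $V$, namely as the value of a name.

Let $n<u$ and $|X|=n+1$. Every argument tuple has at least $u+1$ points, so $\cl X=X$. By Lemma \ref{definable}, every cofinal branch in $V[\vec b]$ belongs to $X$. This is $\U_n$.

Now let $|X|=n$, and let $\pi:T_p\cong T_q$ belong to $V[\vec b]$. If $x\in M_\kappa$ passes through $p$, then its image under $\pi$ generates a cofinal branch $\pi[x]$ through $q$. Each of $x$ and $\pi[x]$ is definable from the other, $\vec b$ and parameters in $V$. By Lemma \ref{definable}, therefore,
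\begin{equation}\label{alternative}
\text{if $x\notin\cl X$, then $\pi[x]=x$ or Lemma \ref{exchange} applies to $x$ and $\pi[x]$.}
\end{equation}
Since $\cl X$ is countable, every node lies on a branch in $M_\kappa\setminus\cl X$.

Suppose that $n<t$ and $p\ne q$. Replacing $\pi$ by its inverse if necessary, we may assume that $p$ has an extension $p'$ incomparable with $q$. A branch $x\notin\cl X$ through $p'$ has $\pi[x]\ne x$. By \eqref{alternative}, $X$ meets all the parameter sorts of $\ell_{\TR}$ or of $\ell_{\R}$. This is impossible, as $n<t\le r$. So $\TR_n$ holds.

Lastly, suppose that $n<r$ and that $\pi$ is an automorphism of $T$. Consider any $x\notin\cl X$ with $\pi[x]\neq x$. The link given by Lemma \ref{exchange} must be $\ell_{\TR}$, and so $n\ge t$. By admissibility, either $t=0$ or $n=t$. In both cases $X$ contains exactly one tuple of parameters for $\ell_{\TR}$. Hence $x$ and $\pi[x]$ have the two different output sorts of $\ell_{\TR}$, and so they pass through different nodes on level $1$.

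On the other hand, each node on level $1$ has an immediate successor whose sort occurs in no link. A branch outside $\cl X$ through that successor is fixed by $\pi$, by \eqref{alternative}. So $\pi$ fixes level $1$ pointwise, and there is no $x$ as in the previous paragraph. Thus $\pi$ fixes every branch outside $\cl X$. These branches cover $T$, so $\pi$ is the identity, and $\R_n$ holds.
\end{proof}

By Lemmas \ref{upper} and \ref{lower}, the profile of $T$ is $(f,u,t,r)$. This completes the proof of Main Theorem \ref{main}.

\section{A free Souslin tree is not enough}\label{necessity}

In this section $\kappa=\omega_1$. We prove Theorem \ref{five} by computing the profiles of the trees that can be pieced together from the derived trees of a free tree $W$.

\begin{definition}
A \emph{labelling} of a Souslin tree $T$ over $W$ consists of a club $C$, with least element $\alpha$, and for each $p\in T(\alpha)$ a level preserving isomorphism of $T_p|C$ with $W_{\vec w}|C$, for some tuple $\vec w$ of distinct nodes of $W(\alpha)$. Levels are computed in $T$ and $W$. The \emph{label} of a node of $T|C$ is the set of entries of its image.
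\end{definition}

In any extension, a cofinal branch of $T$ corresponds to a node of $T(\alpha)$ together with a tuple of cofinal branches of $W$. We call the set of these branches of $W$ its \emph{support}. Note that distinct nodes of $T|C$ above the same node of $T(\alpha)$ have distinct labels.

We shall use the following theorem of Abraham and Shelah (\cite[\S4]{AS85}; see also \cite[\S6]{AS93}).

\begin{thm}[Abraham--Shelah]\label{AS}
If ZFC is consistent, then so is GCH together with the following statement. There is a free Souslin tree $W$ such that for every Souslin tree $T$, there are a derived tree $D$ of $W$, a club $C$, and a level preserving order embedding of $D|C$ into $T|C$.
\end{thm}

In this model every Souslin tree $T$ has a labelling over $W$ (compare \cite[\S4]{So}). Indeed, apply the theorem to any cone of $T$. The range of the embedding is uncountable and downward closed on the levels in $C$, so it contains a cone there. Thus densely many cones of $T$ are isomorphic on a club to derived trees of $W$. Take a maximal antichain of the corresponding nodes, intersect the countably many clubs, and discard an initial segment.

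\begin{lem}\label{labels}
Suppose that $W$ is free, $T$ is labelled over $W$, and $\vec b$ is generic for $T^n$.
\begin{enumerate}
\item The supports of the $b_i$ are pairwise disjoint, and their union $Z$ is the set of all cofinal branches of $W$ in $V[\vec b]$. No countable sequences of elements of $V$ are added.
\item Every isomorphism $\pi:T_p\cong T_q$ in $V[\vec b]$ preserves labels on all sufficiently high levels in $C$, and belongs to $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The tuples on a level in $C$ with pairwise disjoint labels are dense in $T^n$. Below such a tuple, $T^n$ is forcing equivalent to a derived tree of $W$. That tree is Souslin, and $W$ satisfies every $\U_m$. This gives 1.

For 2, take $\beta\in C$ above $|p|$ and $|q|$, so large that $\pi$ preserves all heights $\ge\beta$. Let $p'\ge p$ lie on a level in $C\setminus\beta$, and let $x$ be generic over $V[\vec b]$ through $p'$. Then $\pi[x]$ is also generic over $V[\vec b]$, and it gives the same extension. Apply 1 to both $(n+1)$-tuples. It shows that the supports of $x$ and of $\pi[x]$ are both equal to the set of cofinal branches of $W$ in that extension that are not in $Z$. So $p'$ and $\pi(p')$ have the same label.

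Hence $\pi(p')$ is the unique node with the label of $p'$ above the image of the level $\beta$ predecessor of $p'$. It follows that $\pi$ can be computed in $V$ from its restriction to level $\beta$. That restriction is countable, so it belongs to $V$.
\end{proof}

\begin{lem}\label{onlyfive}
A Souslin tree $T$ labelled over a free tree has one of the five profiles in Theorem \ref{five}. If some label has more than one element, then $f=0$ and $u\le1$.
\end{lem}

\begin{proof}
By Lemma \ref{labels}.2, each of $t$ and $r$ is $0$ or $\omega$. Since $f\le u\le t\le r$, it suffices to show that $(f,u)$ is $(0,0)$, $(0,1)$ or $(\omega,\omega)$.

Suppose first that some $p\in T(\alpha)$ has a label with at least two elements. Given two mutually generic branches through $p$, we obtain a third by taking the first coordinate from one and the other coordinates from the other. So $u\le1$. Next, take distinct nodes $q,q'$ above $p$, on one level in $C$, with the same first coordinate. The pairs above $(q,q')$ whose first coordinates agree form an uncountable downward closed subset of $T_{(q,q')}|C$ containing no cone. So $T$ is not $2$-free, and $f=0$.

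Suppose now that all labels are singletons. If two nodes of $T(\alpha)$ have the same label, then a branch through one yields a branch through the other, so $f=u=0$. Otherwise, distinct nodes of $T|C$ have distinct labels. Then every derived tree of $T$ starting on a level in $C$ is isomorphic on a club to a derived tree of $W$. So $T$ is free, and $f=u=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
The consistency statement follows from Theorem \ref{AS} and Lemma \ref{onlyfive}.

For the existence statement, let $W$ be free. By passing to the root and the limit levels, we may assume that $W$ is $\omega$-splitting. Let $w_0,w_1,\dots$ list $W(1)$. The tree $W$ itself has profile $(\omega,\omega,\omega,\omega)$. For the other examples (compare \cite[\S3]{FH} and \cite[\S3]{SF}), start with the tree ${}^{\le2}\omega$ and replace each of its top nodes by a derived tree of $W$. Apart from one or two exceptional nodes, use pairwise distinct cones $W_{w_i}$ with $i\ge2$. The result is an $\omega$-splitting Souslin tree, labelled over $W$ with $C=[\omega,\omega_1)$. In each case below, the stated facts determine the profile by Lemma \ref{onlyfive}.
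\begin{enumerate}
\item Use one exceptional node, carrying $W_{(w_0,w_1)}$. The support of a branch never contains the support of another, so $\U_0$ holds by Lemma \ref{labels}.1. Some label has two elements, so the profile is $(0,1,\omega,\omega)$.
\item Use two, carrying $W_{(w_0,w_1)}$ and $W_{w_0}$. Then $\U_0$ fails. Distinct nodes have distinct labels, so $\TR_0$ holds by Lemma \ref{labels}.2. The profile is $(0,0,\omega,\omega)$.
\item Use two that are not siblings, each carrying $W_{w_0}$. Then $\TR_0$ fails. By Lemma \ref{labels}.2, an automorphism fixes every unexceptional node on level $2$. So it fixes level $1$, and hence the exceptional nodes as well. Since it preserves labels, it is the identity. The profile is $(0,0,0,\omega)$.
\item Use two siblings, each carrying $W_{w_0}$. The profile is $(0,0,0,0)$.\qedhere
\end{enumerate}
\end{proof}

We close with a question that our method leaves open. The amalgamations in Lemma \ref{successor} give each node infinitely many immediate successors, and the isomorphisms arising from the links need not respect any binary refinement of the tree.

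\begin{question}
Is every admissible quadruple consistently the profile of a $2$-splitting Souslin tree?
\end{question}

\end{document}
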